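\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\usepackage{babel}

\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title[Heat kernels without oscillation at junction points]{Heat kernels without oscillation at junction points of p.c.f. self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barlow and Perkins conjectured that the renormalized heat kernel $t^{d_S/2}p_t(x,x)$ of the Sierpinski gasket has no limit as $t\to0$. Kajino proved this at every point of the gasket, and at generic points of a large class of post-critically finite (p.c.f.) fractals. We show that the statement for every point is false for p.c.f. fractals in general. For each $l\geq 2$ we give a p.c.f. self-similar set with equal weights and spectral dimension $d_S=2-2^{1-l}$ on which the limit exists at all junction points, hence on a dense set. The limit is explicit and the error is exponentially small. On the same sets the limit fails to exist almost everywhere, and the Dirichlet spectrum equals the nonzero Neumann spectrum.
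\end{abstract}
\maketitle

\section{Introduction}

The \textit{heat kernel} $p_t(x,y)$ of a Laplacian $\Delta$ is the integral kernel of the semigroup $e^{t\Delta}$. On a closed Riemannian manifold of dimension $n$, every point $x$ satisfies
$$\lim_{t\to0}t^{n/2}p_t(x,x)=(4\pi)^{-n/2}.$$
Integrating over the manifold leads to Weyl's law for the eigenvalues.

Kigami's theory [Ki1, Ki2] provides heat kernels on \textit{post-critically finite (p.c.f.)} self-similar sets. For the natural measure, $t^{d_S/2}p_t(x,x)$ stays between two positive constants as $t\to0$, where $d_S$ is the \textit{spectral dimension}. The neighbourhood of a junction point is typically invariant under a discrete group of dilations only. One therefore expects a nonconstant periodic function of $\log t$ in place of the constant $(4\pi)^{-n/2}$.

The question goes back to Barlow and Perkins [BP], who conjectured that on the Sierpinski gasket the limit
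\begin{equation}\label{limit}
\lim_{t\to0}t^{d_S/2}p_t(x,x)
\end{equation}
does not exist. Oscillations of return probabilities were established by Grabner and Woess [GW] on the Sierpinski graph, and studied by Kr\"on and Teufl [KT] on a class of symmetric self-similar graphs. Kajino [Ka1] proved the conjecture. He showed that \eqref{limit} fails to exist at every point of the standard Sierpinski gaskets and of the $N$-polygaskets with $N$ odd. For wider classes of p.c.f. sets [Ka1, Ka2], and for generalized Sierpinski carpets [Ka2], he obtained the same conclusion at generic points, in particular almost everywhere.

These results leave a natural problem open. \textit{On a p.c.f. self-similar set whose spectral dimension is not an integer, must the limit \eqref{limit} fail to exist at every point?} The condition on $d_S$ excludes the unit interval. To our knowledge, no point of convergence was known on any such set.

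In this paper we answer the question in the negative. For each $l\geq2$ we consider a p.c.f. set $\D_l$ with two cells, $k=2^l$ boundary points and $d_S=2-2/k$. At every junction point outside the boundary we prove that
$$p_t(x,x)=\frac{k}{2\Gamma(1/k)}\,t^{-d_S/2}$$
up to an exponentially small error. On the boundary the constant is doubled. The reason is a conservation law. Symmetry reduces the boundary value problem for $\Delta u=zu$ to $k$ functions of $z$. Passing from one level to the next replaces pairs of these functions by their harmonic and arithmetic means, and this does not change their product.

The set $\D_2$ is a continuum version of the modified rectangular lattice of Dhar [D], who found its dimension $3/2$ by renormalization. We claim no novelty for the underlying lattices or for their dimensions. The sets $\D_l$ are p.c.f. in Kigami's sense but are not given as nested fractals, and we do not decide the problem for nested fractals or for carpets.

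\subsection{Preliminaries and a Tauberian estimate}

Write $W_m=\{0,1\}^m$ and $W_*=\bigcup_{m\geq0}W_m$. Let $K$ be a connected p.c.f. self-similar set with two maps $F_0,F_1$ and boundary $V_0$. For $w\in W_m$ put $F_w=F_{w_1}\circ\cdots\circ F_{w_m}$. Let $V_m=\bigcup_{w\in W_m}F_wV_0$. We call the points of the dense set $V_*=\bigcup_mV_m$ \textit{junction points}. Let $\mu$ be the self-similar probability measure with equal weights.

A \textit{network form} on $V_0$ is a quadratic form $Q(f)=\sum_{\{p,q\}}c_{pq}\big(f(p)-f(q)\big)^2$ with $c_{pq}\geq0$. The pair $(Q,r)$ is a \textit{regular harmonic structure} if $Q$ vanishes only on constants, $0<r<1$, and
$$\min\big\{Q(g\circ F_0)+Q(g\circ F_1):\ g:V_1\to\mathbb{R},\ g|_{V_0}=f\big\}=rQ(f)$$
for all $f$. The \textit{energy} is then
$$\E(u)=\lim_{m\to\infty}r^{-m}\sum_{w\in W_m}Q(u\circ F_w),$$
and $\dom\E$ is the space of continuous functions of finite energy. Let $\dom_0\E$ be the subspace of functions vanishing on $V_0$. We put
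$$\gamma=\frac2r,\qquad d_S=\frac{2\log2}{\log\gamma},\qquad \E_z(u)=\E(u)+z\int_Ku^2d\mu\quad(z>0).$$

We use the following facts from [Ki2, Chapters 3--5].

(a) $\E$ is a regular Dirichlet form on $L^2(\mu)$ with compact resolvent. There is a metric $R$ inducing the topology of $K$ such that $|u(x)-u(y)|^2\leq R(x,y)\E(u)$.

(b) A continuous function $u$ lies in $\dom\E$ if and only if both $u\circ F_i$ do, and then
\begin{equation}\label{ss}
\E_{\gamma z}(u)=r^{-1}\big(\E_z(u\circ F_0)+\E_z(u\circ F_1)\big).
\end{equation}

(c) Let $0=\lambda_0<\lambda_1\leq\cdots$ be the \textit{Neumann eigenvalues}, that is, those of $\E$ on $\dom\E$, with $L^2$-orthonormal eigenfunctions $\varphi_n$. Then $p_t(x,x)=\sum_ne^{-\lambda_nt}\varphi_n(x)^2$ for all $x$ and $t>0$.

The \textit{Dirichlet eigenvalues} $\lambda^D_1\leq\lambda_2^D\leq\cdots$ are those of $\E$ on $\dom_0\E$.

By (a), evaluation at $x$ is a bounded functional on $(\dom\E,\E_z)$ which depends continuously on $x$. The functions $(\lambda_n+z)^{-1/2}\varphi_n$ form an orthonormal basis of this space. Hence
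\begin{equation}\label{green}
G_z(x):=\sup_{u\neq0}\frac{u(x)^2}{\E_z(u)}=\sum_{n\geq0}\frac{\varphi_n(x)^2}{\lambda_n+z}=\int_0^\infty e^{-zt}p_t(x,x)\,dt,
\end{equation}
and $G_z$ is continuous on $K$. We write $G^D_z(x)$ for the same supremum over $\dom_0\E$. A standard contour argument takes us from $G_z$ back to $p_t$.

\textbf{Proposition 1.1.} \textit{Let $S(z)=\sum_na_n(\lambda_n+z)^{-1}$, with $a_n\geq0$, converge for $z>0$. Suppose that for some $\alpha,\kappa\in(0,1)$ and $a,c>0$,}
$$S(z)=cz^{-\alpha}+O(e^{-az^\kappa})\quad\textit{as }z\to+\infty.$$
\textit{Then there are $a',b>0$ such that $S(z)=cz^{-\alpha}+O(e^{-a'|z|^\kappa})$ as $z\to\infty$ in the sector $|\arg z|\leq3\pi/4$, and}
$$\sum_na_ne^{-\lambda_nt}=\frac{c\,t^{\alpha-1}}{\Gamma(\alpha)}+O\big(\exp(-b\,t^{-\kappa/(1-\kappa)})\big)\quad\textit{as }t\to0.$$

\textit{Proof.} The function $E(z)=S(z)-cz^{-\alpha}$ is holomorphic off $(-\infty,0]$. If $|\arg z|\leq5\pi/6$ and $\lambda\geq0$, then $|\lambda+z|\geq(\lambda+|z|)\cos\frac{5\pi}{12}$. So $E$ is bounded on the part $|z|\geq1$ of this sector.

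Let $U=\{\frac12<|\zeta|<2,\ |\arg\zeta|<\frac{5\pi}6\}$ and $I=[\frac23,\frac32]$. The harmonic measure of $I$ in $U\setminus I$, extended by $1$ on $I$, has a positive lower bound on the arc $|\zeta|=1$, $|\arg\zeta|\leq3\pi/4$. The two-constants theorem for $\zeta\mapsto E(L\zeta)$, with $L$ large, gives the first assertion.

Let $C_L$ be the Hankel contour made of the arc $|z|=L$, $|\arg z|\leq3\pi/4$, and the two radial rays from its endpoints to infinity. By Cauchy's formula and Hankel's formula for $1/\Gamma$,
$$\sum_na_ne^{-\lambda_nt}-\frac{c\,t^{\alpha-1}}{\Gamma(\alpha)}=\frac1{2\pi i}\int_{C_L}e^{zt}E(z)\,dz=O\big(e^{-a'L^\kappa}(Le^{Lt}+t^{-1})\big).$$
Now take $L=(a'/2t)^{1/(1-\kappa)}$, so that $Lt=a'L^\kappa/2$.\hfill$\square$

\subsection{The organization of the paper}

From now on $l\geq2$ is fixed, and
$$k=2^l,\qquad\rho=1-\frac1k,\qquad\kappa=\frac\rho l.$$

In Section 2 we construct $\D_l$ and its energy, prove the conservation law, and deduce the main result, Theorem 2.5.

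In Section 3 we show that the Dirichlet and nonzero Neumann spectra of $\D_l$ coincide. From this we deduce that the Weyl ratio has no limit and that \eqref{limit} fails to exist at generic points. Thus convergence and oscillation both occur on dense sets.

Section 4 gives the discrete counterpart, a closed formula for return probabilities on an infinite graph.

We close this section with some related work. The renormalization of boundary forms depending on a spectral parameter was developed in general by Sabot [Sa]. Continuous spectrum on Dhar's lattice was studied in the physics literature by Schwalm and Moritz [SM]. The iteration in Lemma 2.4 is a version in $k$ variables of the classical arithmetic-harmonic mean iteration. Kigami and Lapidus [KL] conjectured that the Weyl ratio has no limit in the lattice case when $d_S$ is not an integer; see [BK], [DGV] for known cases. Theorem 3.2 confirms their conjecture for $\D_l$.

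\section{Heat kernel at junction points of $\D_l$}

We first define the fractal and its energy. We then solve the boundary value problem for $\E_z$ asymptotically as $z\to\infty$.

\subsection{The fractal and its energy}

In $\{0,1\}^{\mathbb N}$ make the identifications
\begin{equation}\label{rel}
w\,0\,v\,1\,0^\infty\sim w\,1\,v\,1\,0^\infty,\qquad w\in W_*,\ v\in W_{l-1}.
\end{equation}
The position of the last $1$ determines $|w|$, so each sequence is in at most one pair. There are finitely many pairs for each value of $|w|$, so the equivalence relation is closed. Hence the quotient $\D_l$ is compact and metrizable. Let $\pi$ be the quotient map. Since $i\omega\sim i\omega'$ if and only if $\omega\sim\omega'$, the formula $F_i\pi(\omega)=\pi(i\omega)$ defines continuous injections $F_0,F_1$. This is a self-similar structure in the sense of [Ki2, Section 1.3].

The critical set is $\{iv10^\infty:i\in\{0,1\},\ v\in W_{l-1}\}$. Its forward shifts are the $k$ sequences $v0^\infty$, $v\in W_l$. So $\D_l$ is p.c.f., with
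$$V_0=\{q_v:v\in W_l\},\qquad q_v=\pi(v0^\infty).$$
For $v\in W_{l-1}$,
\begin{equation}\label{glue}
F_iq_{v0}=q_{iv},\qquad F_0q_{v1}=F_1q_{v1}.
\end{equation}
The two cells intersect, so $\D_l$ is connected [Ki2, Theorem 1.6.2]. One may picture $V_0$ as the corners of a cube. Two copies are joined at the corners of one face, and the remaining corners are relabelled by a cyclic shift of the coordinates. The choice $l=1$ would give the unit interval.

Let $n(x)$ be the number of addresses of $x\in V_*$. Thus $n(x)=1$ on $V_0$ and $n(x)=2$ elsewhere. If $x\in V_m$, then $n(x)$ is the number of pairs $(w,q)\in W_m\times V_0$ with $F_wq=x$.

Regard $W_l$ as the group $(\mathbb Z/2)^l$. Expand functions on $V_0$ in its characters,
$$f=\sum_{s\in W_l}\hat f(s)\chi_s,\qquad\chi_s(q_v)=(-1)^{s\cdot v}.$$
The quadratic forms invariant under all translations $q_v\mapsto q_{v+h}$ are exactly
$$Q_y(f)=\sum_{s\in W_l}y_s\hat f(s)^2,\qquad y\in\mathbb R^{W_l}.$$
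Define a continuous map $T$ of $[0,\infty)^{W_l}$ by
\begin{equation}\label{T}
(Ty)_{0s}=\frac{2y_{s0}y_{s1}}{y_{s0}+y_{s1}},\qquad(Ty)_{1s}=\frac{y_{s0}+y_{s1}}2,\qquad s\in W_{l-1},
\end{equation}
with $0/0=0$. The key observation is that
\begin{equation}\label{pair}
(Ty)_{0s}\,(Ty)_{1s}=y_{s0}\,y_{s1}.
\end{equation}

\textbf{Lemma 2.1.} \textit{For $y\in[0,\infty)^{W_l}$ and $f:V_0\to\mathbb R$,}
$$\min\big\{Q_y(g\circ F_0)+Q_y(g\circ F_1):\ g:V_1\to\mathbb R,\ g|_{V_0}=f\big\}=Q_{Ty}(f).$$

\textit{Proof.} Write the values of $g$ on $V_1\setminus V_0$ as $g(F_0q_{v1})=\sum_{s\in W_{l-1}}g_s(-1)^{s\cdot v}$. By \eqref{glue}, the coefficients of $g\circ F_i$ at $s0$ and at $s1$ are $\frac12\big(\hat f(0s)+(-1)^i\hat f(1s)\pm g_s\big)$. Therefore
\begin{equation}\label{two}
\begin{aligned}
\sum_{i=0,1}Q_y(g\circ F_i)=\frac12\sum_{s\in W_{l-1}}\Big(&y_{s0}\big(\hat f(0s)+g_s\big)^2+y_{s1}\big(\hat f(0s)-g_s\big)^2\\
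&+(y_{s0}+y_{s1})\hat f(1s)^2\Big).
\end{aligned}
\end{equation}
Minimizing over each $g_s$ gives \eqref{T}.\hfill$\square$

\textbf{Proposition 2.2.} \textit{There is a regular harmonic structure $(Q_{y^*},r)$ on $\D_l$ with $\prod_{s\neq0}y_s^*=1$. It satisfies}
\begin{equation}\label{exp}
r=2^{-1/(k-1)},\qquad\gamma=r^{-k}=2^{1/\rho},\qquad d_S=2\rho=2-\frac2k.
\end{equation}

\textit{Proof.} Let $\mathcal C$ be the closed convex cone of those $y$ for which $Q_y$ is a network form. The conductance between $q_v$ and $q_{v'}$ is then a function $c(v+v')\geq0$, and
\begin{equation}\label{cond}
y_s=2k\sum_{h:\ s\cdot h\text{ odd}}c(h).
\end{equation}
Eliminating vertices from a connected network by minimization produces a network [Ki2, Section 2.1]. So by Lemma 2.1, $Ty\in\mathcal C$ when all $c(h)>0$, and by continuity $T\mathcal C\subset\mathcal C$. Also $\sum_s(Ty)_s\geq\frac12\sum_sy_s$. Brouwer's theorem, applied on $\{y\in\mathcal C:\sum_sy_s=1\}$, gives $y^*\in\mathcal C\setminus\{0\}$ and $r>0$ with $Ty^*=ry^*$.

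By \eqref{cond}, $Z=\{s:y^*_s=0\}$ is a subgroup of $W_l$. By \eqref{T}, it is closed under deleting the last letter and placing $0$ in front. Suppose $Z\neq\{0\}$. Repeating this operation on a nonzero element gives $0^{l-1}1\in Z$. As $0^l\in Z$, the second formula in \eqref{T} gives $10^{l-1}\in Z$. Then $Z$ contains every unit vector, so $y^*=0$, a contradiction. Hence $Q_{y^*}$ vanishes only on constants, and we may rescale so that $\prod_{s\neq0}y_s^*=1$.

Finally, multiply \eqref{pair} over all nonzero $s\in W_{l-1}$, and use $(Ty^*)_{10^{l-1}}=\frac12y^*_{0^{l-1}1}$. We get $\prod_{s\neq0}(Ty^*)_s=\frac12\prod_{s\neq0}y_s^*$. Thus $r^{k-1}=\frac12$, which gives \eqref{exp}.\hfill$\square$

We fix such a harmonic structure for the rest of the paper.

\textbf{Example.} For $l=2$ we have $r=2^{-1/3}$ and $d_S=3/2$. The vector $(y^*_{00},y^*_{01},y^*_{10},y^*_{11})$ is a multiple of $\big(0,1,r^2,r^2/(2r-1)\big)$.

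\subsection{The conservation law}

For $h\in W_l$, add $h$ to the first $l$ letters of each address. This respects \eqref{rel}, because the last $1$ there has position greater than $l$. The resulting homeomorphism $\tau_h$ of $\D_l$ sends $q_v$ to $q_{v+h}$. For $m\geq l$, composition with $\tau_h$ permutes the maps $F_w$, $w\in W_m$. So $\tau_h$ preserves $\E$ and $\mu$. Consequently, for each $z>0$ there are positive numbers $y_s(z)$ such that
\begin{equation}\label{trace}
\min\{\E_z(u):u|_{V_0}=f\}=Q_{y(z)}(f).
\end{equation}
As in \eqref{green}, writing $\hat u(s)$ for the coefficients of $u|_{V_0}$, we have
\begin{equation}\label{stiel}
\frac1{y_s(z)}=\sup_{u\neq0}\frac{\hat u(s)^2}{\E_z(u)}=\sum_{n\geq0}\frac{\hat\varphi_n(s)^2}{\lambda_n+z}.
\end{equation}
In particular $y_s$ is smooth on $(0,\infty)$. Minimizing in \eqref{ss} first inside each cell and then over the values on $V_1\setminus V_0$, we obtain from Lemma 2.1
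\begin{equation}\label{ren}
y(\gamma z)=r^{-1}Ty(z).
\end{equation}

\textbf{Theorem 2.3. (Conservation Law)} \textit{For all $z>0$,}
$$\prod_{s\in W_l}y_s(z)=z.$$

\textit{Proof.} Denote the product by $P(z)$. By \eqref{pair}, \eqref{ren} and \eqref{exp},
$$P(\gamma z)=r^{-k}P(z)=\gamma P(z).$$
So it suffices to show that $P(z)/z\to1$ as $z\to0$.

Testing \eqref{trace} with the harmonic extension of $\chi_s$ gives $y_s^*\leq y_s(z)\leq y_s^*+Cz$. Hence $\prod_{s\neq0}y_s(z)\to1$. For $s=0$, the constant function $1$ gives $y_0(z)\leq z$. The minimizer $u$ therefore has $\E(u)\leq z$, and so $\|u-1\|_\infty\leq C\sqrt z$ by (a). It follows that $y_0(z)\geq z\int u^2d\mu\geq z(1-C\sqrt z)^2$ for small $z$. Thus $y_0(z)/z\to1$.\hfill$\square$

\subsection{Short time asymptotics}

Let $M=\{y\in(0,\infty)^{W_l}:\prod_sy_s=1\}$. By \eqref{pair}, $TM\subset M$. Write $\mathbf 1=(1,\dots,1)$.

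\textbf{Lemma 2.4.} \textit{For each compact $A\subset M$ there are $a,C>0$ such that}
$$\|T^{ln}y-\mathbf 1\|_\infty\leq Ce^{-a2^n}\quad\textit{for all }y\in A,\ n\geq0.$$

\textit{Proof.} Let $\Sigma(y)=\sum_sy_s$. On $M$ we have $\Sigma\geq k$, with equality only at $\mathbf 1$, and the sublevel sets of $\Sigma$ are compact. By \eqref{T},
$$\Sigma(y)-\Sigma(Ty)=\sum_{s\in W_{l-1}}\frac{(y_{s0}-y_{s1})^2}{2(y_{s0}+y_{s1})}\geq0.$$
If this difference is zero, then $(Ty)_{0s}=(Ty)_{1s}=y_{s0}$ for all $s$. Suppose $\Sigma(T^ly)=\Sigma(y)$. Applying the last remark $l$ times shows that all coordinates of $T^ly$ are equal. So $\Sigma(y)=k$ and $y=\mathbf 1$. Hence $\Sigma-\Sigma\circ T^l$ has a positive lower bound on each compact subset of $M\setminus\{\mathbf 1\}$. It follows that $T^{ln}\to\mathbf 1$ uniformly on $A$.

In the coordinates $\eta_s=\log y_s$, the set $M$ is the hyperplane $\sum_s\eta_s=0$. The derivative of $T$ at $\eta=0$ is the linear map $J$ given by
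$$(J\eta)_{0s}=(J\eta)_{1s}=\tfrac12(\eta_{s0}+\eta_{s1}).$$
Every coordinate of $J^l\eta$ is the average of all the $\eta_s$, so $J^l$ vanishes on the hyperplane. By Taylor's formula there is $B\geq1$ such that $\|\log T^ly\|_\infty\leq B\|\log y\|_\infty^2$ whenever $y\in M$ and $\|\log y\|_\infty\leq1$. Choose $n_0$ with $B\|\log T^{ln_0}y\|_\infty\leq e^{-1}$ on $A$. By induction $B\|\log T^{l(n_0+n)}y\|_\infty\leq e^{-2^n}$, which proves the lemma.\hfill$\square$

\textbf{Theorem 2.5. (Convergence at Junction Points)} \textit{For every $x\in V_*$ there is $b>0$ such that, as $t\to0$,}
$$p_t(x,x)=\frac{k}{n(x)\,\Gamma(1/k)}\,t^{-d_S/2}+O\big(\exp(-b\,t^{-\kappa/(1-\kappa)})\big).$$
\textit{In particular, the limit \eqref{limit} exists on a dense subset of $\D_l$, although $1<d_S<2$.}

\textit{Proof.} Put $\tilde y(z)=z^{-1/k}y(z)$. By Theorem 2.3, $\tilde y(z)\in M$. Since $\gamma^{1/k}=r^{-1}$, \eqref{ren} becomes $\tilde y(\gamma z)=T\tilde y(z)$. Apply Lemma 2.4 to $A=\{\tilde y(z):1\leq z\leq\gamma^l\}$. As $\gamma^{l\kappa}=2$, we find $a>0$ with
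\begin{equation}\label{yasym}
y_s(z)=z^{1/k}\big(1+O(e^{-az^\kappa})\big)\quad\text{as }z\to\infty.
\end{equation}
By Parseval's identity, uniformly in $f$,
$$Q_{y(z)}(f)=\big(1+O(e^{-az^\kappa})\big)\,\frac{z^{1/k}}k\sum_{q\in V_0}f(q)^2.$$

Let $x\in V_m$. By \eqref{ss} and \eqref{trace}, the least value of $\E_z(u)$ among functions with $u|_{V_m}=g$ is
$$r^{-m}\sum_{w\in W_m}Q_{y(\gamma^{-m}z)}(g\circ F_w)=\big(1+O(e^{-a_mz^\kappa})\big)\,\frac{z^{1/k}}k\sum_{x'\in V_m}n(x')g(x')^2,$$
where $a_m=a\gamma^{-m\kappa}$. Here we used $r^{-m}\gamma^{-m/k}=1$. The variational formula \eqref{green} now gives
$$G_z(x)=\frac k{n(x)}\,z^{-1/k}\big(1+O(e^{-a_mz^\kappa})\big).$$
The theorem follows from Proposition 1.1 with $\alpha=1/k$.\hfill$\square$

\textbf{Remark.} On $\D_2$, at every junction point outside $V_0$,
$$p_t(x,x)=\frac{2}{\Gamma(1/4)}\,t^{-3/4}+O\big(\exp(-b\,t^{-3/5})\big).$$

\section{Heat kernel at generic points of $\D_l$}

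In this section we show that the convergence in Theorem 2.5 is not shared by the trace of the heat kernel, nor by generic points.

\subsection{Dirichlet and Neumann spectra}

The conservation law determines the difference of the two spectra.

\textbf{Theorem 3.1.} \textit{For every $n\geq1$ we have $\lambda_n^D=\lambda_n$ and $\lambda_{2n}=\gamma\lambda_n$. Moreover, for some $a>0$,}
\begin{equation}\label{alt}
A(z):=\sum_{n\geq1}\frac{(-1)^{n-1}}{\lambda_n+z}=\frac1{2z}+O(e^{-az^\kappa})\quad\textit{as }z\to\infty.
\end{equation}

\textit{Proof.} Fix $z>0$ and let $u_s$ be the minimizer in \eqref{trace} for $f=\chi_s$. These functions form an $\E_z$-orthogonal basis of the orthogonal complement of $\dom_0\E$, and $\E_z(u_s)=y_s(z)$. Hence
$$G_z(x)-G_z^D(x)=\sum_s\frac{u_s(x)^2}{y_s(z)}.$$
For all $z'>0$ we have $y_s(z')\leq\E_{z'}(u_s)=y_s(z)+(z'-z)\int u_s^2d\mu$. Therefore $y_s'(z)=\int u_s^2d\mu$. Integrating in $x$ and using Theorem 2.3, we obtain
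\begin{equation}\label{krein}
\sum_{n\geq0}\frac1{\lambda_n+z}-\sum_{n\geq1}\frac1{\lambda^D_n+z}=\int(G_z-G_z^D)\,d\mu=\sum_s\frac{y_s'(z)}{y_s(z)}=\frac1z.
\end{equation}
Both series are meromorphic in $z$. Comparing poles and residues gives $\lambda_n^D=\lambda_n$ for $n\geq1$.

Let $N(\lambda)=\#\{n\geq1:\lambda_n\leq\lambda\}$. For $\lambda\geq0$ the Dirichlet counting function is $N(\lambda)$ and the Neumann one is $N(\lambda)+1$. By \eqref{ss}, imposing zero values on $V_1$ produces the eigenvalues $\gamma\lambda_n^D$, each twice. Detaching the two cells produces the eigenvalues $\gamma\lambda_n$, $n\geq0$, each twice. The min-max principle gives
$$2N(\lambda)\leq N(\gamma\lambda),\qquad N(\gamma\lambda)+1\leq2\big(N(\lambda)+1\big).$$
The first inequality at $\lambda=\lambda_n$ gives $\lambda_{2n}\leq\gamma\lambda_n$. The second gives $N(\gamma\lambda)\leq2n-1$ for $\lambda<\lambda_n$, so $\lambda_{2n}\geq\gamma\lambda_n$.

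For \eqref{alt}, we repeat the first argument with $\dom_0\E$ and its subspace of functions vanishing on $V_1$. For $s\in W_{l-1}$, let $u_s^0$ minimize $\E_z$ among functions that vanish on $V_0$ and equal $(-1)^{s\cdot v}$ at $F_0q_{v1}$, $v\in W_{l-1}$. By \eqref{two} with $f=0$ and by \eqref{ren}, these functions are $\E_z$-orthogonal and $\E_z(u_s^0)=y_{1s}(z)$. So
$$A(z)=\sum_{n\geq1}\frac1{\lambda_n+z}-2\sum_{n\geq1}\frac1{\gamma\lambda_n+z}=\sum_{s\in W_{l-1}}\frac{y_{1s}'(z)}{y_{1s}(z)}.$$
By \eqref{stiel} and \eqref{yasym}, Proposition 1.1 applies to each $1/y_{1s}$. Its estimate in a sector and Cauchy's inequality show that each of the $k/2$ terms on the right is $\frac1{kz}+O(e^{-az^\kappa})$, for some $a>0$.\hfill$\square$

\textbf{Theorem 3.2.} \textit{The Weyl ratio $N(\lambda)/\lambda^{d_S/2}$ has no limit as $\lambda\to\infty$.}

\textit{Proof.} Suppose it has a limit. Since $\lambda_{2^m}=\gamma^m\lambda_1$ and $\gamma^\rho=2$, the limit is positive and finite. Hence $\lambda_n/n^{1/\rho}$ converges. By Theorem 3.1 this quotient is unchanged when $n$ is doubled. So it is constant, and $\lambda_n=\lambda_1n^{1/\rho}$ for all $n$.

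For $\rho<\operatorname{Re}\sigma<1$, termwise integration then gives
$$\int_0^\infty z^{-\sigma}A(z)\,dz=\frac{\pi}{\sin\pi\sigma}\,\lambda_1^{-\sigma}\,\big(1-2^{1-\sigma/\rho}\big)\,\zeta(\sigma/\rho),$$
where $\zeta$ is the Riemann zeta function. The function $A$ is bounded near $0$. So by \eqref{alt} the left side extends meromorphically to $\operatorname{Re}\sigma<1$, with its only pole at $\sigma=0$. The absence of a pole at $\sigma=-1$ forces $\zeta(-1/\rho)=0$. But $1<1/\rho<2$, and $\zeta$ has no zero in $(-2,0)$.\hfill$\square$

\textbf{Remark.} For the interval, where $l=1$, we have $1/\rho=2$ and $\zeta(-2)=0$, so the argument gives no contradiction.

\subsection{Oscillation almost everywhere}

We pass from the trace to individual points by ergodicity.

\textbf{Theorem 3.3.} \textit{There is a dense $G_\delta$ subset of $\D_l$, of full $\mu$-measure, at every point of which the limit \eqref{limit} does not exist.}

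\textit{Proof.} Put $g(x,z)=z^{1/k}G_z(x)$ and $g^D(x,z)=z^{1/k}G_z^D(x)$. Restricting test functions to a cell, or extending them by zero from a cell, we get from \eqref{ss} and \eqref{green}
\begin{equation}\label{sand}
g^D(x,z)\leq g(F_ix,\gamma z)\leq g(x,z),\qquad i=0,1.
\end{equation}
The right inequality shows that $g$ is bounded on $\D_l\times[1,\infty)$.

By \eqref{krein}, $\int(g-g^D)(x,z)\,d\mu(x)=z^{-\rho}$. Since $2\rho>1$, these integrals are summable along $z=n^2$. So $(g-g^D)(x,n^2)\to0$ for almost every $x$. The functions $G_z(x)$ and $G_z^D(x)$ decrease in $z$, and increase after multiplication by $z$. Hence $g$ and $g^D$ vary by $O(1/n)$ on $[n^2,(n+1)^2]$. Thus $(g-g^D)(x,z)\to0$ as $z\to\infty$, for almost every $x$.

Define
$$\delta(x)=\limsup_{z\to\infty}g(x,z)-\liminf_{z\to\infty}g(x,z).$$
By \eqref{sand}, $\delta(F_ix)=\delta(x)$ for almost every $x$ and $i=0,1$. The Bernoulli shift is ergodic, so $\delta$ equals a constant $\delta_0$ almost everywhere.

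Suppose $\delta_0=0$. By dominated convergence, $z^{1-\rho}\sum_n(\lambda_n+z)^{-1}$ has a finite limit as $z\to\infty$. Karamata's Tauberian theorem for Stieltjes transforms [BGT, Theorem 1.7.4] says that $N(\lambda)/\lambda^\rho$ then converges. This contradicts Theorem 3.2, so $\delta_0>0$.

The set $\{x:\delta(x)\geq\delta_0\}$ is a $G_\delta$, because each $g(\cdot,z)$ is continuous. It has full measure and is therefore dense. Finally, if $t^\rho p_t(x,x)\to c$, then $g(x,z)\to c\,\Gamma(1/k)$ by \eqref{green}, so $\delta(x)=0$.\hfill$\square$

\textbf{Remark.} We have not determined whether the limit \eqref{limit} exists at some point of $\D_l\setminus V_*$.

\section{Extension to random walks}

The conservation law does not depend on the starting vector, so it applies to graphs as well. Let $\Gamma_m$ be the graph on $V_m$ with one edge between $F_wq_v$ and $F_wq_{v'}$ for each $w\in W_m$ and each pair $v,v'\in W_l$ differing in exactly one letter. Multiple edges are retained. The map $F_0$ embeds $\Gamma_m$ in $\Gamma_{m+1}$ and fixes $o=q_{0^l}$. In the increasing union $\Gamma_\infty$, the vertex $o$ has degree $l$ and all other vertices have degree $2l$. Let $P_n$ be the probability that simple random walk on $\Gamma_\infty$ started at $o$ is at $o$ after $n$ steps.

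\textbf{Theorem 4.1.} \textit{For $|\xi|<1$,}
$$\sum_{n\geq0}P_n\xi^n=\prod_{j=0}^l\Big(1-\big(1-\tfrac{2j}l\big)\xi\Big)^{-\binom lj/k}.$$
\textit{In particular, for $l=2$ we have $P_{2n+1}=0$ and}
$$P_{2n}=\frac{\Gamma(n+1/4)}{\Gamma(1/4)\,n!}\sim\frac{n^{-3/4}}{\Gamma(1/4)}.$$

\textit{Proof.} It suffices to take $0<\xi<1$. On $\Gamma_m$ consider the positive definite form
$$B_m(f)=\sum_x\deg(x)f(x)^2-2\xi\sum_{\text{edges }xx'}f(x)f(x').$$
The graph $\Gamma_0$ is the cube, so $B_0=Q_y$ with $y_s=kl\big(1-(1-2|s|/l)\xi\big)$, where $|s|$ is the number of ones in $s$. Also $B_{m+1}(f)=B_m(f\circ F_0)+B_m(f\circ F_1)$. By Lemma 2.1 and induction, minimizing $B_m$ with given values on $V_0$ produces $Q_{T^my}$. Hence the return probabilities $P_n^{(m)}$ on $\Gamma_m$ satisfy
$$\sum_{n\geq0}P_n^{(m)}\xi^n=l\,\sup_{f\neq0}\frac{f(o)^2}{B_m(f)}=l\sum_s\frac1{(T^my)_s}.$$
The map $T$ is homogeneous of degree one. So by Lemma 2.4, the right side tends to $kl\big(\prod_sy_s\big)^{-1/k}$ as $m\to\infty$ through multiples of $l$. This is the stated product. For each $n$ we have $P_n^{(m)}=P_n$ when $m$ is large, so the left side tends to $\sum_nP_n\xi^n$ by dominated convergence. For $l=2$ the product is $(1-\xi^2)^{-1/4}$, and the binomial series gives the last assertion.\hfill$\square$

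\begin{thebibliography}{DGV}

\bibitem[BK]{BK} M. T. Barlow and J. Kigami, \textit{Localized eigenfunctions of the Laplacian on p.c.f. self-similar sets}, J. London Math. Soc. 56 (1997), 320--332.

\bibitem[BP]{BP} M. T. Barlow and E. A. Perkins, \textit{Brownian motion on the Sierpinski gasket}, Probab. Theory Related Fields 79 (1988), 543--623.

\bibitem[BGT]{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \textit{Regular Variation}, Cambridge University Press, 1987.

\bibitem[DGV]{DGV} G. Derfel, P. J. Grabner and F. Vogl, \textit{The zeta function of the Laplacian on certain fractals}, Trans. Amer. Math. Soc. 360 (2008), 881--897.

\bibitem[D]{D} D. Dhar, \textit{Lattices of effectively nonintegral dimensionality}, J. Math. Phys. 18 (1977), 577--585.

\bibitem[GW]{GW} P. J. Grabner and W. Woess, \textit{Functional iterations and periodic oscillations for simple random walk on the Sierpi\'nski graph}, Stochastic Process. Appl. 69 (1997), 127--138.

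\bibitem[Ka1]{Ka1} N. Kajino, \textit{On-diagonal oscillation of the heat kernels on post-critically finite self-similar fractals}, Probab. Theory Related Fields 156 (2013), 51--74.

\bibitem[Ka2]{Ka2} N. Kajino, \textit{Non-regularly varying and non-periodic oscillation of the on-diagonal heat kernels on self-similar fractals}, Contemp. Math. 601 (2013), 165--194.

\bibitem[Ki1]{Ki1} J. Kigami, \textit{Harmonic calculus on p.c.f. self-similar sets}, Trans. Amer. Math. Soc. 335 (1993), 721--755.

\bibitem[Ki2]{Ki2} J. Kigami, \textit{Analysis on Fractals}, Cambridge University Press, 2001.

\bibitem[KL]{KL} J. Kigami and M. L. Lapidus, \textit{Weyl's problem for the spectral distribution of Laplacians on p.c.f. self-similar fractals}, Comm. Math. Phys. 158 (1993), 93--125.

\bibitem[KT]{KT} B. Kr\"on and E. Teufl, \textit{Asymptotics of the transition probabilities of the simple random walk on self-similar graphs}, Trans. Amer. Math. Soc. 356 (2004), 393--414.

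\bibitem[Sa]{Sa} C. Sabot, \textit{Spectral properties of self-similar lattices and iteration of rational maps}, M\'em. Soc. Math. Fr. 92 (2003).

\bibitem[SM]{SM} W. A. Schwalm and B. J. Moritz, \textit{Continuous Laplacian spectrum and extended Schr\"odinger eigenstates on a class of hierarchical lattices}, Phys. Rev. B 71 (2005), 134207.

\end{thebibliography}

\end{document}
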